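\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title{\bf Two coats will do:\\ hiding an inclusion of arbitrary shape\\ behind homogeneous layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coated inclusion is neutral to an applied field if the field outside it is left exactly unchanged. In the plane, a homogeneous inclusion with one homogeneous isotropic coating can be neutral to all uniform fields only if it is a disk. We prove that two such coatings suffice for every planar inclusion, whatever its shape and conductivity, and that $2n$ coatings give neutrality to all harmonic polynomials of degree at most $n$. With finitely many further layers, the structure fits in any open disk containing the closure of the inclusion. In dimension three and higher, two coatings give neutrality to all uniform fields for every axisymmetric inclusion. The proofs read the transmission conditions as Cauchy data and move all the interfaces at once near a concentric configuration.
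\end{abstract}

\section{Introduction and main results}

Let us first look at the coated sphere of Hashin and Shtrikman \cite{HS} as the solution of an overdetermined problem. Consider a conductivity $\sg$ in $\RR^N$ ($N\ge2$) that equals $1$ outside a bounded domain $\Om$, and a harmonic polynomial $P$. We call $\sg$ \emph{neutral to $P$} if some $u\in H^1_{\rm loc}(\RR^N)$ satisfies
\begin{equation}\label{neutral}
\dv(\sg\nabla u)=0\quad\text{in }\RR^N,\qquad u=P\quad\text{in }\RR^N\setminus\Om .
\end{equation}
Thus both the potential and the flux are prescribed on $\pa\Om$. Polynomials of degree one correspond to \emph{uniform fields}. We write $B_r=\{|x|<r\}$.

\begin{proposition}[The coated sphere]\label{sphere}
Let $\sg_1,\sg_2>0$ satisfy
\begin{equation}\label{between}
(\sg_1-1)(\sg_2-1)<0 .
\end{equation}
Then, for a suitable $r_1\in(0,1)$, the conductivity equal to $\sg_1$ in $B_{r_1}$, to $\sg_2$ in $B_1\setminus B_{r_1}$ and to $1$ elsewhere is neutral to all uniform fields.
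\end{proposition}

\begin{proof}
Set
\begin{equation}\label{constants}
\kappa=\frac{\sg_1}{\sg_2},\qquad \mu=\frac1{\sg_2}-1,\qquad
\lambda=\frac{N+\mu}{N+\kappa-1},\qquad \vartheta=\frac{\lambda-1}{\mu}.
\end{equation}
Then $\vartheta=\frac{1-\sg_1}{(1-\sg_2)(N+\kappa-1)}<0$, so $r_1^{-N}=1-N\vartheta$ defines $r_1\in(0,1)$. The field
\begin{equation}\label{V0}
V_0(x)=\frac{x}{N}\left(1-|x|^{-N}\right)
\end{equation}
is harmonic and has divergence $1$. On $\pa B_1$ we have $V_0=0$ and $\pa_\nu V_0=\nu$. On $\pa B_{r_1}$ we have $V_0=\vartheta x$ and $\pa_\nu V_0=(1-(N-1)\vartheta)\nu$. Let $U$ equal $\lambda x$, $x+\mu V_0$ and $x$ in the three phases. Then $U$ and $\sg\pa_\nu U$ are continuous across both spheres, so $U_j$ solves \eqref{neutral} with $P=x_j$.
\end{proof}

Our purpose is to replace the inner ball by an arbitrary object. An \emph{inclusion} is a pair $(D,\gamma)$, where $D\subset\RR^N$ is bounded and measurable and $\gamma$ is a bounded, measurable, uniformly positive definite field of symmetric matrices on $D$. A \emph{coating with $L$ layers} consists of constants $\sg_1,\dots,\sg_L\in(0,\infty)$ and bounded domains
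\[
D\subset\subset\Om_1\subset\subset\dots\subset\subset\Om_L=\Om
\]
whose boundaries $\Ga_k=\pa\Om_k$ are of class $C^2$ and diffeomorphic to a sphere. The resulting conductivity is
\[
\sg=\begin{cases}
\gamma&\text{in }D,\\
\sg_1&\text{in }\Om_1\setminus D,\\
\sg_k&\text{in }\Om_k\setminus\Om_{k-1},\quad 2\le k\le L,\\
\sg_{L+1}:=1&\text{in }\RR^N\setminus\Om_L .
\end{cases}
\]
Perfect insulators and perfect conductors, which would simply disconnect $D$ from the outside, are not allowed. We say that the coating is \emph{neutral of type $(n,L)$} if $\sg$ is neutral to every harmonic polynomial of degree at most $n$.

Whether a given body of general shape can be coated so as to be neutral to all uniform fields is one of the guiding questions of the survey \cite{JKLS}. The answers obtained so far concern one layer, and they are negative. For a homogeneous planar inclusion, neutrality forces concentric disks, by the work of Milton and Serkov \cite{MS} and of Kang and Lee \cite{KL}. Kang, Lee and Sakaguchi \cite{KLS} proved the analogue in $\RR^3$ when the core conducts better than the shell. If the shell is replaced by a highly conducting interface, the inclusion must be an ellipsoid, as recently shown in \cite{Eom}. Many other shapes are possible when only one field is applied \cite{MS,JM,LM}.

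Attention has therefore turned to approximate neutrality, in which finitely many terms of the expansion of $u-P$ at infinity are cancelled. This is done for concentric layers in \cite{AKLL} and numerically for other shapes in \cite{FKL}. The dipole term is cancelled for small perturbations of disks and balls in \cite{KLiS2,KLiS3}, and for a further class of planar domains in \cite{JKLS}. To our knowledge, it was not known whether any finite number of layers can make a general inclusion exactly neutral. We settle this question in the plane, and for bodies of revolution in higher dimensions.

\begin{mainthm}\label{thmI}
Let $N=2$ and let $\sg_1,\sg_2>0$ satisfy \eqref{between}. For every inclusion $(D,\gamma)$ and every sufficiently large $R$, there is a neutral coating of type $(1,2)$ with conductivities $\sg_1,\sg_2$. Its interfaces are analytic, and $R^{-1}\Ga_1$, $R^{-1}\Ga_2$ tend to concentric circles as $R\to\infty$.
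\end{mainthm}

By \cite{KL}, the number of layers cannot be reduced. Theorem~\ref{thmI} is the first case of a statement for fields of any degree.

\begin{mainthm}\label{thmII}
Let $N=2$ and $n\ge1$. There are constants $\sg_1,\dots,\sg_{2n}$, which may be taken arbitrarily close to $1$, such that every inclusion admits a neutral coating of type $(n,2n)$ with these conductivities and with analytic interfaces.
\end{mainthm}

So one layer for each linearly independent field is enough. The degree has to remain finite. Indeed, a planar isotropic conductivity is determined by its Dirichlet-to-Neumann map \cite{AP}, so it is neutral to all harmonic polynomials only if it is identically $1$. We do not know whether $2n$ is optimal for $n\ge2$.

The coatings above are large compared with $D$. Size can be traded for additional layers.

\begin{mainthm}\label{thmIII}
Let $N=2$ and $n\ge1$. Let $(D,\gamma)$ be an inclusion and let $B$ be an open disk containing $\ol D$. Then, for some finite $L$, there is a neutral coating of type $(n,L)$ with analytic interfaces and $\Om_L\subset\subset B$.
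\end{mainthm}

To prove this we start from the approximate cloaks of \cite{KSVW,GKLU} and remove the remaining error with the $2n$ layers of Theorem~\ref{thmII}.

For $N\ge3$, let $G\cong O(N-1)$ be the group of orthogonal maps that fix $e_N$. An inclusion is \emph{axisymmetric} if $QD=D$ and $\gamma(Qx)=Q\gamma(x)Q^T$ for all $Q\in G$.

\begin{mainthm}\label{thmIV}
Let $N\ge3$ and $0<\alpha<1$, and let $\sg_1,\sg_2>0$ satisfy \eqref{between}. Every axisymmetric inclusion admits a neutral coating of type $(1,2)$ with conductivities $\sg_1,\sg_2$ and with interfaces of class $C^{2,\alpha}$.
\end{mainthm}

Here neutrality holds for fields in all directions, not only along the axis. Hence the rigidity theorem of \cite{KLS} has no counterpart for two layers. Inclusions without symmetry in dimension $N\ge3$ are not covered by our method. Table~\ref{table} collects the results.

\begin{table}[h]
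\centering
\begin{tabular}{c|c|l}
Dimension&Type&Inclusions that can be hidden\\ \hline
$N=2$&$(1,1)$&among homogeneous domains, only disks \cite{KL}\\
$N=2$&$(1,2)$&all (Theorem~\ref{thmI})\\
$N=2$&$(n,2n)$&all (Theorem~\ref{thmII})\\
$N=3$&$(1,1)$&among homogeneous domains with $\gamma>\sg_1$, only balls \cite{KLS}\\
$N\ge3$&$(1,2)$&all axisymmetric ones (Theorem~\ref{thmIV})
\end{tabular}
\caption{Neutral coatings of type $(n,L)$.}\label{table}
\end{table}

The method comes from the study of two-phase Serrin problems by Cavallina and Poggesi \cite[Sections 5 and 6]{CP}. They use the overdetermination to make the solution explicit in one phase, so that the transmission conditions become Cauchy data for the next phase. They also move both boundaries of a concentric configuration together, which reduces the linearized problem to one small matrix for each spherical harmonic. In their work the explicit phase is the core, and a singular matrix produces a bifurcation. In ours it is the exterior, and we need the matrices to have full rank at every frequency.

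A new difficulty is that the effect of an inner interface on the exterior field decays exponentially with the frequency. The obvious linearized operator is therefore not onto in H\"older spaces. In the plane we overcome this by continuing the solution inwards through all the layers and measuring every unknown on a single inner circle. For $N\ge3$ we decouple the core from the shell by means of a boundary relation that was found in \cite{KLS} and used there to prove rigidity.

Section~\ref{sec:prelim} replaces the inclusion by a small linear operator. Section~\ref{sec:plane} contains the planar construction and the proofs of Theorems~\ref{thmI} and~\ref{thmII}. Theorems~\ref{thmIII} and~\ref{thmIV} are proved in sections~\ref{sec:disk} and~\ref{sec:space}.

\section{Two preliminary reductions}\label{sec:prelim}

\subsection{On the response of the inclusion}

Fix $0<\rho_0<\rho$. Let $\fa$ be a bounded, measurable, uniformly positive definite field of symmetric matrices on $\RR^N$, equal to the identity $I$ outside a compact set $K\subset B_{\rho_0}$. If $h$ is bounded and harmonic in $B_\rho$, the Lax--Milgram theorem provides a unique function $Sh=S_\fa h$ with
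\begin{equation}\label{S}
\dv(\fa\nabla Sh)=\dv\big((I-\fa)\nabla h\big)\ \text{ in }\RR^N,\qquad \nabla Sh\in L^2(\RR^N),\qquad Sh(\infty)=0 .
\end{equation}
The function $Sh$ is harmonic outside $K$. Moreover, $\dv(\fa\nabla(h+Sh))=0$ in any domain containing $B_\rho$ in which $h$ is harmonic. We apply $S$ componentwise to complex-valued and vector-valued functions.

Let $\|S\|$ be the least constant such that
\[
\|\nabla Sh\|_{L^2(\{|x|>\rho_0\})}\le\|S\|\sup_{B_\rho}|h| .
\]
Expanding $Sh$ in decaying spherical harmonics gives, for every $j$,
\begin{equation}\label{Ssmooth}
\|Sh\|_{C^j(\{|x|\ge\rho\})}\le C(j,N,\rho_0,\rho)\,\|S\|\sup_{B_\rho}|h| .
\end{equation}

Given an inclusion and $\sg_1>0$, let $\fa_\ve$ equal $\gamma(x/\ve)/\sg_1$ in $\ve D$ and $I$ elsewhere.

\begin{lemma}\label{small}
We have $\|S_{\fa_\ve}\|=O(\ve^{N/2})$ as $\ve\to0$.
\end{lemma}

\begin{proof}
The ellipticity constants of $\fa_\ve$ do not depend on $\ve$. Testing \eqref{S} with $Sh$ and using the interior gradient bound for $h$, we get
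$\|\nabla Sh\|_{L^2}\le C\|\nabla h\|_{L^2(\ve D)}\le C\ve^{N/2}\sup_{B_\rho}|h|$.
\end{proof}

The space of harmonic polynomials of degree at most $n$ is invariant under dilations and translations. So a neutral coating of the shrunken inclusion, dilated by $R=1/\ve$, is a neutral coating of $(D,\gamma)$ of the same type.

\subsection{On the persistence of zeros}

\begin{lemma}\label{zero}
Let $\Phi$ be a $C^1$ map from a neighborhood of $0$ in a Banach space into another Banach space. Assume that $\Phi(0)=0$ and that $\Phi'(0)$ has a bounded right inverse. If $\Psi$ is a $C^1$ map on the same neighborhood and $\delta=\|\Psi-\Phi\|_{C^1}$ is small enough, then $\Psi$ has a zero of norm $O(\delta)$.
\end{lemma}

\begin{proof}
Let $Q$ be the right inverse. For small $\delta$, the map $y\mapsto y-\Psi(Qy)$ is $\frac12$-Lipschitz on a fixed ball about $0$, and its value at $0$ has norm at most $\delta$. Hence it has a fixed point with $\|y\|\le2\delta$.
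\end{proof}

\section{Neutral coatings of type $(1,2)$ and $(n,2n)$ in the plane}\label{sec:plane}

Throughout this section we write $z=re^{i\te}$. We fix radii $0<\rho_0<\rho<r_1<\dots<r_L$ and conductivities $\sg_1,\dots,\sg_L>0$, with $\sg_{L+1}=1$.

\subsection{Preliminary result: continuation through the layers}

Let $X$ be the real Banach space of the $L$-tuples $g=(g_1,\dots,g_L)$ with
\[
g_k(z)=\sum_{m\ge0}g_{k,m}z^{-m},\qquad g_{k,0}\in\RR,\qquad \|g\|=\sum_{k,m}|g_{k,m}|\rho^{-m}<\infty .
\]
Put $\varphi_k(z)=ze^{g_k(z)}$ for $|z|\ge\rho$. Let $\rho'>\rho$, and let $g$ be small depending on $\rho'$. By the contraction principle, the equation $\xi=-g_k(we^\xi)$ has a unique small solution $\xi(w)$ for $|w|>\rho'$. It is holomorphic in $w$ and depends smoothly on $g$. The map $\psi_k(w)=we^{\xi(w)}$ satisfies $\varphi_k(\psi_k(w))=w$. We define
\begin{equation}\label{curves}
\Ga_k=\psi_k(\pa B_{r_k}),\qquad R_k(z)=\psi_k\Big(r_k^2\big/\,\ol{\varphi_k(z)}\Big).
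\end{equation}

The $\Ga_k$ are analytic curves, $C^1$-close to the circles $\pa B_{r_k}$, so they bound nested domains $\Om_k$. For any fixed $t<r_k^2/\rho$ and small $g$, the map $R_k$ is continuous in $\rho\le|z|\le t$, antiholomorphic in the interior, and uniformly close to the inversion $r_k^2/\bar z$. It fixes $\Ga_k$ pointwise, and hence it reverses the normal direction there. In other words, it is the Schwarz reflection in $\Ga_k$ (see \cite{Davis}).

Let $\sg^g$ be the conductivity of these layers with no inclusion, so that $\sg^g=\sg_1$ in all of $\Om_1$.

\begin{lemma}\label{continuation}
Let $P$ be a multiple of $z^j$ or $\bar z^j$, $j\ge1$. For small $g\in X$, there is a solution $u$ of $\dv(\sg^g\nabla u)=0$ in $\{|z|>\rho\}$ with $u=P$ outside $\Om_L$. In $\Om_1\setminus\ol B_\rho$ we have $u=h+s$, where
\begin{equation}\label{split}
h=\sum_{q\in\mathbb Z}a_q\,r^{|q|}e^{iq\te},\qquad s=\sum_{q\ne0}b_q\,r^{-|q|}e^{-iq\te},
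\end{equation}
and $h$ is harmonic in $\Om_1$. The sequences $(a_q\rho^{|q|})$ and $(b_q\rho^{-|q|})$ are smooth functions of $g$ with values in $\ell^1$.
\end{lemma}

\begin{proof}
We solve the successive Cauchy problems by the method of images. Put $u_{L+1}=P$ and
\begin{equation}\label{images}
u_k=\frac{\sg_k+\sg_{k+1}}{2\sg_k}\,u_{k+1}+\frac{\sg_k-\sg_{k+1}}{2\sg_k}\,u_{k+1}\circ R_k .
\end{equation}
Thus $u_k$ is a linear combination, with coefficients independent of $g$, of $P$ and of the functions
\begin{equation}\label{words}
P\circ R_{k_l}\circ\dots\circ R_{k_1},\qquad k\le k_1<\dots<k_l\le L .
\end{equation}
Let us check that these are defined. At $g=0$, the map $R_i$ sends the radii in $[\rho,r_i^2/\rho)$ to those in $(\rho,r_i^2/\rho]$. The latter interval is contained in $(\rho,r_{i'}^2/\rho)$ for all $i'>i$. Fix $t_k\in(r_k,r_k^2/\rho)$. By compactness, for small $g$ each function \eqref{words} is defined and continuous in $\rho\le|z|\le t_k$, and it is holomorphic or antiholomorphic in the interior.

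By \eqref{images}, we have $u_k=u_{k+1}$ and $\sg_k\pa_\nu u_k=\sg_{k+1}\pa_\nu u_{k+1}$ on $\Ga_k$. So the function $u$ equal to $u_k$ in the $k$-th layer is a solution. The Laurent expansions of the functions \eqref{words} give \eqref{split}.

Let $\cW$ be the Banach algebra of absolutely convergent Fourier series in $\te$. It remains to show that the trace of \eqref{words} on $|z|=\rho$ is a smooth function of $g$ with values in $\cW$. For $\xi\in\cW$, put
\[
G_t(g_k,\xi)=g_k(te^{i\te+\xi})=\sum_{m\ge0}g_{k,m}t^{-m}e^{-im\te}e^{-m\xi}.
\]
If $t>\rho$, this is an analytic $\cW$-valued map on $\|\xi\|_\cW<\log(t/\rho)$, because $\|e^{-m\xi}\|_\cW\le e^{m\|\xi\|_\cW}$. If $t=\rho$ and $\xi=0$, it is a bounded linear map of $g_k$.

By \eqref{curves}, $R_k$ sends $te^{i\te+\xi}$ to $t'e^{i\te+\xi'}$, where $t'=r_k^2/t$ and $\xi'$ is the small solution of
\[
\xi'+G_{t'}(g_k,\xi')=-\ol{\xi+G_t(g_k,\xi)} .
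\]
For the first reflection in \eqref{words} we have $(t,\xi)=(\rho,0)$. For the later ones we have $t>\rho$, and in all cases $t'>\rho$. The implicit function theorem in $\cW$ then shows, one reflection at a time, that $\xi'\in\cW$ depends smoothly on $g$ and vanishes at $g=0$. Composition with the polynomial $P$ preserves this smoothness.
\end{proof}

\subsection{The linearized problem}

We first describe the concentric case $g=0$. Set
\[
x_k=r_k^2,\qquad \tau_k=\frac{\sg_{k+1}-\sg_k}{\sg_{k+1}+\sg_k},\qquad c_1=1,\qquad c_{k+1}=c_k\,\frac{\sg_k+\sg_{k+1}}{2\sg_{k+1}} .
\]
For $q\ge1$, define $A_{1,q}=1$, $B_{1,q}=0$ and
\begin{equation}\label{recursion}
A_{k+1,q}=A_{k,q}+\tau_kx_k^{-q}B_{k,q},\qquad B_{k+1,q}=B_{k,q}+\tau_kx_k^{q}A_{k,q}.
\end{equation}
These are the transmission conditions for the function given in the $k$-th layer by
\[
v_q=c_k\big(A_{k,|q|}r^{|q|}+B_{k,|q|}r^{-|q|}\big)e^{iq\te}\qquad(q\ne0).
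\]
So $v_q$ solves $\dv(\sg^0\nabla v_q)=0$ in the whole plane.

Let $\Pi=\{\pm1,\dots,\pm n\}$ and, for $m\ge0$, let $\Pi_m=\{p\in\Pi:p\le m/2\}$. We define a matrix $\cM(m)$, with rows indexed by $\Pi_m$ and columns by $k=1,\dots,L$, as follows. For $1\le j\le n$,
\begin{equation}\label{matrix}
\begin{aligned}
\cM(m)_{-j,k}&=A_{k+1,j}A_{k,m+j}\,x_k^{j}+B_{k+1,j}B_{k,m+j}\,x_k^{-m-j},\\
\cM(m)_{j,k}&=A_{k+1,j}B_{k,m-j}\,x_k^{j-m}+B_{k+1,j}A_{k,m-j}\,x_k^{-j}\qquad(j\le m/2).
\end{aligned}
\end{equation}
Induction on $k$ in \eqref{recursion} shows that $A_{k,q}\to1$ and $x_k^{-q}B_{k,q}\to0$ as $q\to\infty$. Hence $\cM(m)$ converges to the $2n\times L$ matrix
\begin{equation}\label{limit}
\cM(\infty)_{-j,k}=A_{k+1,j}\,x_k^j,\qquad \cM(\infty)_{j,k}=B_{k+1,j}\,x_k^{-j}.
\end{equation}

We call the concentric configuration \emph{$n$-admissible} if the following hold:
\begin{itemize}
\item[(a)] $B_{L+1,j}=0$ for $1\le j\le n$;
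\item[(b)] $\tau_k\ne0$ for $1\le k\le L$;
\item[(c)] the rows of $\cM(m)$ are linearly independent for every $m\in\{0,1,2,\dots\}\cup\{\infty\}$.
\end{itemize}
We assume this for the rest of the subsection.

Each step of \eqref{recursion} has determinant $1-\tau_k^2>0$, so (a) implies $A_{L+1,j}\ne0$. Therefore, for $p\in\Pi$, the function $v_p$ coincides outside $B_{r_L}$ with a nonzero multiple $P_p$ of $r^{|p|}e^{ip\te}$. Apply Lemma~\ref{continuation} to $P_p$, and from now on write $u_p$, $h_p$, $s_p$, $a_{p,q}$, $b_{p,q}$ for the resulting objects. At $g=0$, uniqueness for the Cauchy problem gives $u_p=v_p$, so that
\begin{equation}\label{atzero}
a_{p,q}=\delta_{pq},\qquad b_{p,q}=0 .
\end{equation}

Let $Y$ be the real Banach space of the families $e=(e_{p,q})_{p\in\Pi,\,q\ne0}$ with
\[
e_{-p,-q}=\ol{e_{p,q}},\qquad \|e\|=\sum_{p,q}|e_{p,q}|\rho^{-|q|}<\infty .
\]
Let $Y_s$ be the subspace on which the matrix $(|q|e_{p,q})_{p,q\in\Pi}$ is symmetric. Let $Y_a$ be the subspace on which this matrix is antisymmetric and $e_{p,q}=0$ for $|q|>n$. Then $Y=Y_s\oplus Y_a$. Since $u_{-p}=\ol{u_p}$, Lemma~\ref{continuation} says that $g\mapsto b(g)=(b_{p,q})$ is a smooth map into $Y$.

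\begin{lemma}\label{linear}
The derivative $b'(0)$ maps $X$ onto $Y_s$ and has a bounded right inverse $Y_s\to X$.
\end{lemma}

\begin{proof}
Let a dot denote the derivative at $t=0$ along $tg$. By \eqref{curves}, $\Ga_k$ is a graph $r=\varrho(\te)$ with
\[
\varrho=r_k\big(1+t\eta_k+O(t^2)\big),\qquad \eta_k(\te)=-\operatorname{Re}g_k(r_ke^{i\te}).
\]
The quantities $u_p$ and $\sg\big(r\pa_ru_p-(\varrho'/\varrho)\pa_\te u_p\big)$ are continuous across it. Denote by $[f]=f^+-f^-$ the outer trace minus the inner trace on $\pa B_{r_k}$. Differentiating in $t$ and using $(r\pa_r)^2v_p=-\pa_\te^2v_p$, we find
\begin{equation}\label{jumps}
[\dot u_p]=-\eta_k[r\pa_rv_p],\qquad [\sg r\pa_r\dot u_p]=(\sg_{k+1}-\sg_k)\,\pa_\te(\eta_k\pa_\te v_p).
\end{equation}

Consider the bilinear form
\begin{equation}\label{wronskian}
W(u,v)=\frac1{2\pi}\int_0^{2\pi}r\,(u\,\pa_rv-v\,\pa_ru)\,d\te .
\end{equation}
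The quantity $\sg W(\dot u_p,v_q)$ is independent of $r$ in each layer. It vanishes for $r>r_L$, and it equals $2\sg_1|q|\dot b_{p,q}$ for $\rho<r<r_1$. Adding up its jumps by means of \eqref{jumps} yields
\begin{equation}\label{variation}
2\sg_1|q|\,\dot b_{p,q}=-\sum_{k=1}^L\frac{\sg_{k+1}-\sg_k}{2\pi}\int_0^{2\pi}\eta_k\Big(r^2\,\pa_rv_p^+\,\pa_rv_q^-+\pa_\te v_p\,\pa_\te v_q\Big)\Big|_{r=r_k}d\te .
\end{equation}
Since $\sg_{k+1}\pa_rv^+=\sg_k\pa_rv^-$ for $v=v_p,v_q$, the right-hand side is symmetric in $p$ and $q$. Thus $b'(0)X\subset Y_s$.

An element of $Y_s$ is determined by its entries $e_{p,m-p}$ with $m\ge0$ and $p\in\Pi_m$. Indeed, the entries with $p+q<0$ are obtained by conjugation. If $p+q=m\ge0$ and $p>m/2$, then $q\in\Pi_m$, and the entry is obtained by symmetry. The two rules also show that the entries with $m=0$ are real.

Now let $p\in\Pi_m$ and $q=m-p$, so that $q>0$. In \eqref{variation}, use the expression of $v_p$ in the layer $k+1$ and that of $v_q$ in the layer $k$. The term in parentheses becomes
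\[
-2pq\,c_kc_{k+1}\,r_k^m\,\cM(m)_{p,k}\,e^{im\te}.
\]
The mean of $\eta_ke^{im\te}$ is $-\frac12\epsilon_mg_{k,m}r_k^{-m}$, where $\epsilon_0=2$ and $\epsilon_m=1$ for $m\ge1$. Therefore
\begin{equation}\label{modes}
\dot b_{p,m-p}=-\frac{\epsilon_m\,p}{2\sg_1}\sum_{k=1}^L\cM(m)_{p,k}\,(\sg_{k+1}-\sg_k)\,c_kc_{k+1}\,g_{k,m}.
\end{equation}

By (c) and \eqref{limit}, the real matrices $\cM(m)^T(\cM(m)\cM(m)^T)^{-1}$ are right inverses of $\cM(m)$, bounded uniformly in $m$. Given $e\in Y_s$, condition (b) then lets us solve $\dot b_{p,m-p}=e_{p,m-p}$ for all $p\in\Pi_m$. The solution is linear in $e$, has $g_{k,0}\in\RR$, and satisfies
\[
\sum_k|g_{k,m}|\le C\sum_{p\in\Pi_m}|e_{p,m-p}| .
\]
Multiply by $\rho^{-m}$ and sum over $m$. Since $|p|\le n$, this gives $\|g\|\le C\|e\|$.
\end{proof}

The finite-dimensional space $Y_a$ is missed by the linearization. The next proof shows that Green's identity takes care of it.

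\begin{proposition}\label{exact}
Assume that the concentric configuration is $n$-admissible. There are $\delta,C>0$ such that the following holds for every $\fa$ as in section~\ref{sec:prelim} with $\|S_\fa\|\le\delta$. For some $g\in X$ with $\|g\|\le C\|S_\fa\|$, the conductivity $\sg^g\fa$ is neutral to all harmonic polynomials of degree at most $n$.
\end{proposition}

\begin{proof}
Define $e(g)\in Y$ by
\[
E_p:=s_p-Sh_p=\sum_{q\ne0}e_{p,q}\,r^{-|q|}e^{-iq\te}\qquad(r>\rho).
\]
By Lemma~\ref{continuation} and \eqref{Ssmooth}, the map $e-b$ has $C^1$ norm $O(\|S\|)$ on a fixed neighborhood of $0\in X$. Let $\pi$ be the projection onto $Y_s$ along $Y_a$. By \eqref{atzero} and Lemma~\ref{linear}, we can apply Lemma~\ref{zero} with $\Phi=\pi b$ and $\Psi=\pi e$. We obtain $g$ with $\|g\|\le C\|S\|$ and $e(g)\in Y_a$.

We claim that $e(g)=0$. Evaluate \eqref{wronskian} on a circle lying between $\pa B_\rho$ and $\Ga_1$, and let $p,p'\in\Pi$. Green's identity outside this circle gives
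\[
\sg_1W(u_p,u_{p'})=W(P_p,P_{p'})=0 .
\]
Since $\fa$ is symmetric, Green's identity inside the circle gives
\[
W(h_p+Sh_p,\,h_{p'}+Sh_{p'})=0 .
\]
Now $u_p=h_p+Sh_p+E_p$, and $W$ vanishes on any two exterior harmonic functions that decay at infinity. Hence
\begin{equation}\label{reciprocity}
W(E_p,h_{p'})=W(E_{p'},h_p),\qquad\text{where }\ W(E_p,h_{p'})=2\sum_q|q|\,e_{p,q}\,a_{p',q}.
\end{equation}
Consider the matrices $\mathbf K=(|q|e_{p,q})_{p,q\in\Pi}$ and $\mathbf A=(a_{p,q})_{p,q\in\Pi}$. Since $e(g)\in Y_a$, \eqref{reciprocity} reads $\mathbf K\mathbf A^T+\mathbf A\mathbf K=0$. This implies $\|\mathbf K\|\le\|\mathbf A-I\|\,\|\mathbf K\|$ in the operator norm. By \eqref{atzero}, $\|\mathbf A-I\|<1$ when $\delta$ is small. So $\mathbf K=0$, which proves the claim.

Thus $u_p=h_p+Sh_p$ in $\Om_1\setminus\ol B_\rho$. This formula extends $u_p$ to a solution of $\dv(\sg^g\fa\nabla u_p)=0$ in the whole plane. Finally, the $P_p$ and the constants span the harmonic polynomials of degree at most $n$.
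\end{proof}

\subsection{The proofs of Theorems~\ref{thmI} and~\ref{thmII}}

It only remains to find admissible configurations. For $n=1$ they are explicit.

\begin{proof}[Proof of Theorem~\ref{thmI}]
Let $L=2$. The function $s\mapsto(\sg_2-s)/(\sg_2+s)$ is strictly decreasing, and it takes the values $\tau_1$, $-\tau_2$, $0$ at $s=\sg_1,1,\sg_2$. So \eqref{between} gives (b) and $0<-\tau_2/\tau_1<1$.

Take $x_2=1$ and $x_1=-\tau_2/\tau_1$. Then $B_{3,1}=\tau_1x_1+\tau_2=0$, which is (a), and $A_{3,1}=1-\tau_2^2$. For $2\le m\le\infty$, with the convention $x_1^\infty=0$, we have
\[
\cM(m)=\begin{pmatrix}x_1&1-\tau_2^2\\ \tau_1&(1-\tau_2^2)\,\tau_1x_1^{m-1}\end{pmatrix},\qquad
\det\cM(m)=\tau_1(1-\tau_2^2)(x_1^m-1)\ne0 .
\]
For $m=0,1$ only the first row is present, and it is nonzero. So the configuration is $1$-admissible.

By Lemma~\ref{small}, Proposition~\ref{exact} applies to $\fa_\ve$ for all small $\ve$, and it gives $\|g\|=O(\ve)$. A dilation by $R=1/\ve$ completes the proof.
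\end{proof}

\begin{lemma}\label{generic}
Let $n\ge1$ and let $J\subset(0,\infty)$ be a nonempty open interval. There are $n$-admissible configurations with $L=2n$, with all radii in $J$, and with all conductivities arbitrarily close to $1$.
\end{lemma}

\begin{proof}
Write $\tau_k=t\beta_k$. By \eqref{recursion}, both $A_{k,q}$ and $t^{-1}B_{k,q}$ are polynomials in $(t,\beta)$. At $t=0$ they equal $1$ and $\sum_{l<k}\beta_lx_l^q$, respectively. After division by $t$, condition (a) at $t=0$ becomes
\begin{equation}\label{vandermonde}
\sum_{k=1}^{2n}\beta_kx_k^j=0,\qquad 1\le j\le n .
\end{equation}
This Vandermonde system determines $\beta''=(\beta_{n+1},\dots,\beta_{2n})$ as a rational function of $x=(x_1,\dots,x_{2n})$ and $\beta'=(\beta_1,\dots,\beta_n)$.

Divide by $t$ the rows of $\cM(m)$ that have positive index. At $t=0$ we obtain the matrix
\[
\mathcal N(m)_{-j,k}=x_k^j,\qquad
\mathcal N(m)_{j,k}=\sum_{l<k}\beta_l\Big(\frac{x_l}{x_k}\Big)^{m-j}+\sum_{l\le k}\beta_l\Big(\frac{x_l}{x_k}\Big)^{j},
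\]
where the first sum is omitted if $m=\infty$. There are $d=\min\{n,\lfloor m/2\rfloor\}$ rows with positive index. Let $\Delta_m$ be the minor formed by the columns $1,\dots,d$ and $n+1,\dots,2n$.

We claim that none of the rational functions $\beta_k$ and $\Delta_m$ of $(x,\beta')$ vanishes identically. This is clear for $\beta_1,\dots,\beta_n$. For the others, take $\beta'=(1,0,\dots,0)$. Then \eqref{vandermonde} gives
\[
\beta_k=-\frac{x_1}{x_k}\,\ell_k(x_1)\qquad(k>n),
\]
where the $\ell_k$ are the Lagrange polynomials of the nodes $x_{n+1},\dots,x_{2n}$. These numbers are nonzero when the $x_k$ are positive and distinct.

Next, multiply $x_1,\dots,x_n$ by a common factor and let it tend to $0$. Then $\beta''\to0$, and $\mathcal N(m)$ tends to
\[
\begin{pmatrix}0&(x_k^j)_{k>n}\\ \mathbf C&0\end{pmatrix},\qquad
\mathbf C_{j,1}=1,\quad \mathbf C_{j,k}=y_k^j+y_k^{m-j}\quad(2\le k\le n),
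\]
where $y_k=x_1/x_k$ and the term $y_k^{m-j}$ is absent if $m=\infty$. The upper right block is invertible. The $d$ polynomials $y^j+y^{m-j}$ have distinct orders of vanishing at $0$, so they are linearly independent. Hence $y_2,\dots,y_d\in(0,1)$ can be chosen so that the first $d$ columns of $\mathbf C$ form a basis of $\RR^d$. This proves the claim.

The zero sets of these countably many functions have measure zero. We can therefore fix $(x,\beta')$ outside all of them, with $x_1<\dots<x_{2n}$ and $\sqrt{x_k}\in J$. By the implicit function theorem, the equations $t^{-1}B_{2n+1,j}=0$, $1\le j\le n$, have an analytic solution $\beta''(t)$ on an interval $|t|<t_0$. Its components are nonzero if $t_0$ is small.

Along this solution, the chosen minor of $\cM(m)$, divided by $t^d$, is analytic on $|t|<t_0$ and nonzero at $t=0$. So only countably many values of $t$ violate (c) for some $m$. Any other small $t\ne0$ gives an admissible configuration, with $\sg_k=\sg_{k+1}(1-\tau_k)/(1+\tau_k)$ as close to $1$ as we wish.
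\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmII}]
Fix a configuration given by Lemma~\ref{generic}, and fix $0<\rho_0<\rho<r_1$. For any inclusion, Lemma~\ref{small} allows us to apply Proposition~\ref{exact} to $\fa_\ve$ with $\ve$ small. We then dilate by $1/\ve$.
\end{proof}

\section{Neutral coatings of type $(n,L)$ in a prescribed disk}\label{sec:disk}

Proposition~\ref{exact} requires the response of the inclusion to be small, but not its diameter. We make the response small with a change of variables as in \cite{KSVW}, followed by a lamination as in \cite{GKLU}.

\begin{proof}[Proof of Theorem~\ref{thmIII}]
We may assume that $B=B_R$. Choose $0<a<b<\rho_0<\rho<R$ with $\ol D\subset B_a$. By Lemma~\ref{generic}, there is an $n$-admissible configuration with radii in $(\rho,R)$. Let $\delta$ be given by Proposition~\ref{exact}, and decrease it so that the resulting interfaces lie in $B_R$. It is enough to fill the annulus $a<r<b$ with finitely many concentric isotropic layers in such a way that the resulting field $\fa$ satisfies $\|S_\fa\|\le\delta$.

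For $M>1$, let $\fa^\star$ equal $M^{-1}e_r\otimes e_r+Me_\te\otimes e_\te$ in that annulus, and let it equal $\fa_1$ elsewhere. Put $\ve=(a/b)^{M-1}$ and
\[
\Theta(z)=\begin{cases}\ve z&\text{if }r\le a,\\ (r/b)^{M-1}z&\text{if }a<r<b,\\ z&\text{if }r\ge b.\end{cases}
\]
In the annulus, $\Theta$ stretches $\log r$ by the factor $M$. It follows that
\[
\int\fa^\star\nabla(u\circ\Theta)\cdot\nabla(v\circ\Theta)=\int\fa_\ve\nabla u\cdot\nabla v .
\]
By uniqueness in \eqref{S}, we get $S_{\fa^\star}h=S_{\fa_\ve}h$ outside $B_b$. Lemma~\ref{small} then lets us fix $M$ with $\|S_{\fa^\star}\|\le\delta/2$.

Choose $y>0$ with $y+y^{-1}=2M$. Divide the annulus into $2l$ rings of equal logarithmic width. Let $\fa^l$ equal $yI$ and $y^{-1}I$ in alternate rings, and $\fa_1$ elsewhere. The arithmetic and harmonic means of these two values are $M$ and $M^{-1}$. By the lamination formula, used in the coordinates $(\log r,\te)$, the sequence $\fa^l$ $H$-converges to $\fa^\star$ \cite[Chapter 1]{Allaire}. In particular, weak $H^1_{\rm loc}$ limits of solutions of $\dv(\fa^l\nabla v)=0$ solve $\dv(\fa^\star\nabla v)=0$.

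Suppose that $\|S_{\fa^l}\|>\delta$ for every $l$. Then there are harmonic functions $h_l$ with $\sup_{B_\rho}|h_l|\le1$ and
\[
\|\nabla S_{\fa^l}h_l\|_{L^2(\{r>\rho_0\})}>\delta .
\]
Along a subsequence, $h_l\to h$ locally uniformly in $B_\rho$. By the energy estimate, we may also assume that $\nabla S_{\fa^l}h_l$ converges weakly in $L^2(\RR^2)$. Applying $H$-convergence to $h_l+S_{\fa^l}h_l$ identifies the limit as $\nabla S_{\fa^\star}h$. The functions $S_{\fa^l}h_l$ are harmonic with bounded energy in $r>b$, so the convergence is strong in $L^2(\{r>\rho_0\})$. This contradicts $\|S_{\fa^\star}\|\le\delta/2$.
\end{proof}

\section{Neutral coatings of type $(1,2)$ in higher dimensions}\label{sec:space}

Let $N\ge3$, and keep the notation of Proposition~\ref{sphere}. For small $\eta_1,\eta_2\in C^{2,\alpha}(\Sph)$, set
\[
\Ga_1=\{(r_1+\eta_1(\omega))\omega:\omega\in\Sph\},\qquad \Ga_2=\{(1+\eta_2(\omega))\omega:\omega\in\Sph\},
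\]
and $\Sigma=\Om_2\setminus\ol\Om_1$. Functions on $\Ga_k$ are identified with functions on $\Sph$ through these parametrizations, and $\nu$ is the outer normal of $\Om_k$. As in Proposition~\ref{sphere}, we assemble the $N$ potentials into one vector field.

\subsection{Preliminary result: decoupling the two phases}

For a vector field $U$, define on $\Ga_k$
\[
\cT U=(DU)^T\nu-(\dv U)\nu,\qquad\text{that is,}\qquad (\cT U)_i=\sum_j(\nu_j\pa_i-\nu_i\pa_j)U_j .
\]
This expression involves tangential derivatives only, and $\int_{\Ga_k}\cT U=0$ by Stokes' theorem.

\begin{lemma}\label{shell}
Let $V\in C^{2,\alpha}(\ol\Sigma;\RR^N)$ be harmonic. Assume that, on each $\Ga_k$, the function $\dv V$ is constant and the tangential part of $V$ is the tangential gradient of a $C^2$ function. Then $\dv V$ is constant and $DV$ is symmetric in $\Sigma$.
\end{lemma}

\begin{proof}
Let $w_{ij}=\pa_iV_j-\pa_jV_i$, so that $\sum_i\pa_iw_{ij}=-\pa_j\dv V$. Since $w$ is antisymmetric, the left-hand side has zero flux through any sphere contained in $\Sigma$. So the harmonic function $\dv V$ has zero flux and locally constant boundary values. By Green's identity, it is constant.

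Choose $\chi\in C^2(\ol\Sigma)$ such that $V-\nabla\chi$ is parallel to the outer normal $\mathbf n$ on $\pa\Sigma$. Then
\[
\frac12\int_\Sigma\sum_{i,j}w_{ij}^2=\int_\Sigma\sum_{i,j}w_{ij}\,\pa_i(V_j-\pa_j\chi)=\int_{\pa\Sigma}\sum_{i,j}w_{ij}\,\mathbf n_i(V_j-\pa_j\chi)=0 .\qedhere
\]
\end{proof}

Take $\rho=r_1/2$, $\rho_0=r_1/4$ and $S=S_{\fa_\ve}$. Let $\mathcal X$ be the space of the tuples
\[
(f,d,\eta_1,\eta_2,c)\in C^{2,\alpha}(\Sph;\RR^N)\times\RR^N\times C^{2,\alpha}(\Sph)^2\times\RR
\]
in which $f$ and $\eta_2$ have mean zero. Let $\mathcal Y=C^{1,\alpha}(\Sph;\RR^N\times\RR\times\RR)$. With a small element of $\mathcal X$ we associate the vector fields $h$, $U$, $V$ given by
\[
\begin{cases}\Delta h=0&\text{in }\Om_1,\\ h=\lambda x+f&\text{on }\Ga_1,\end{cases}
\qquad U=h+Sh,\qquad
\begin{cases}\Delta V=0&\text{in }\Sigma,\\ V=(U-x)/\mu&\text{on }\Ga_1,\\ V=0&\text{on }\Ga_2.\end{cases}
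\]
We then put
\begin{equation}\label{Phi}
\Phi_S=\Big(\big(\kappa\pa_\nu U-\cT U-(N+\mu)\nu\big)\big|_{\Ga_1}-d,\ \ \dv V|_{\Ga_1}-1-c,\ \ \dv V|_{\Ga_2}-1\Big).
\end{equation}
For $d=0$, the vanishing of the first component is the relation derived in \cite[Section 2]{KLS} as a consequence of neutrality. We write $\Phi_0$ for the same map with $S=0$.

The solution of a Dirichlet problem, pulled back to a fixed domain, depends smoothly in $C^{2,\alpha}$ on the boundary and on the data (see \cite[Chapter 5]{HP}). Together with \eqref{Ssmooth}, this shows that $\Phi_S$ is a $C^1$ map from a fixed neighborhood of $0\in\mathcal X$ into $\mathcal Y$, and that
\begin{equation}\label{close}
\|\Phi_S-\Phi_0\|_{C^1}=O(\|S\|).
\end{equation}
By the proof of Proposition~\ref{sphere}, $\Phi_0(0)=0$.

The group $G$ acts on scalar functions by $\eta\mapsto\eta\circ Q$ and on vector fields by $f\mapsto Q^Tf\circ Q$. Let $\mathcal X^G$ and $\mathcal Y^G$ be the fixed subspaces. If the inclusion is axisymmetric, then $S$ commutes with this action, and so $\Phi_S$ maps small elements of $\mathcal X^G$ into $\mathcal Y^G$.

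\begin{lemma}\label{sufficient}
Let the inclusion be axisymmetric. Every small zero of $\Phi_S$ in $\mathcal X^G$ gives a neutral coating of type $(1,2)$ of the shrunken inclusion.
\end{lemma}

\begin{proof}
Both $\pa_\nu U$ and $\cT U$ have zero integral over $\Ga_1$, and so does $\nu$. Hence $d=0$.

The restriction of the form $V\cdot dx$ to $\Ga_1$ is a $G$-invariant $1$-form of class $C^1$ on $\Sph$. Away from the poles it can be written as $k(\phi)\,d\phi$, where $\phi$ is the polar angle. It is therefore closed, and so exact because $N\ge3$. This is the only place where the symmetry is needed. Lemma~\ref{shell} now shows that $DV$ is symmetric and that $\dv V=1$ in $\Sigma$.

Extend $U$ by $U^+=x+\mu V$ in $\Sigma$ and by $x$ outside $\Om_2$. The extension is continuous. On $\Ga_1$ we have
\[
\pa_\nu U^+=(DU^+)^T\nu=\cT U+(N+\mu)\nu=\kappa\,\pa_\nu U .
\]
On $\Ga_2$ we have $\cT V=0$, so $\pa_\nu V=\nu$ and $\sg_2\pa_\nu U^+=\sg_2(1+\mu)\nu=\nu$. Both transmission conditions hold, and the $j$-th component solves \eqref{neutral} with $P=x_j$.
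\end{proof}

\subsection{The proof of Theorem~\ref{thmIV}}

We use two standard facts \cite[Chapters 7 and 13]{Taylor}. The Dirichlet-to-Neumann map of a smooth bounded domain is a first-order pseudodifferential operator with principal symbol $|\xi|$. On a closed manifold, a first-order pseudodifferential system with invertible Hermitian principal symbol is Fredholm of index zero from $C^{2,\alpha}$ to $C^{1,\alpha}$.

\begin{lemma}\label{iso}
The derivative $\Phi_0'(0):\mathcal X\to\mathcal Y$ is an isomorphism.
\end{lemma}

\begin{proof}
If $f=0$ and $d=0$, then $U=\lambda x$. By \eqref{constants}, the first component of $\Phi_0$ then vanishes for all $\eta_1$, $\eta_2$, $c$. So the derivative is block triangular, and it suffices to invert the two diagonal blocks.

\emph{The core.} The first block is $(f,d)\mapsto r_1^{-1}(\kappa\Lambda-\cT)f-d$. Here $\Lambda$ is the Dirichlet-to-Neumann map of $B_1$, and $\cT$ is taken on $\Sph$. The principal symbol of $\kappa\Lambda-\cT$ is
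\[
\kappa|\xi|I-i(\xi\otimes\nu-\nu\otimes\xi).
\]
It is Hermitian, with eigenvalues $\kappa|\xi|$ and $(\kappa\pm1)|\xi|$. Since $\kappa\ne1$, the operator is Fredholm of index zero.

Both $\Lambda$ and $\cT$ preserve the fields whose components are spherical harmonics of degree $k$. Suppose that such a field, with $k\ge1$, lies in the kernel. Its homogeneous harmonic extension $F$ satisfies
\[
\kappa kF=\nabla(x\cdot F)-F-x\dv F .
\]
Taking the divergence gives $(\kappa k+N+k-2)\dv F=0$. Hence $(\kappa k+1)F=\nabla(x\cdot F)$. The scalar product with $x$ now gives $(\kappa-1)k\,x\cdot F=0$, and so $F=0$.

The kernel therefore consists of the constants, and the range has codimension $N$. The range is contained in the space of fields of mean zero, so it equals that space. Thus the first block is invertible.

\emph{The shell.} The second block is
\[
(\eta_1,\eta_2,c)\mapsto\big(\dv\dot V|_{\pa B_{r_1}}-c,\ \dv\dot V|_{\pa B_1}\big),
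\]
where $\dot V$ is the shape derivative of $V$. Differentiating the boundary conditions and using \eqref{V0}, we see that $\dot V$ is harmonic in $B_1\setminus\ol B_{r_1}$, with
\[
\dot V=-(1-N\vartheta)\,\eta_1\nu\quad\text{on }\pa B_{r_1},\qquad \dot V=-\eta_2\nu\quad\text{on }\pa B_1 .
\]
On the boundary, $\dv\dot V$ differs from $\nu\cdot\pa_\nu\dot V$ by a constant multiple of $\eta_k$. So the principal symbol on each sphere is a nonzero real multiple of $|\xi|$. The constraint on the mean of $\eta_2$ lowers the index by one, and the unknown $c$ raises it by one. Hence the block has index zero.

Let $(\eta_1,\eta_2,c)$ lie in its kernel. The tangential part of $\dot V$ vanishes on both spheres, so Lemma~\ref{shell} applies. It gives $c=0$ and, since the shell is simply connected, $\dot V=\nabla v$ with $v$ harmonic. The function $v$ is constant on both spheres, so $\dot V$ is a multiple of $x/|x|^N$. Since $\eta_2$ has mean zero, this multiple is $0$. Thus $\eta_1=\eta_2=0$, and the second block is invertible.
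\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIV}]
The isomorphism of Lemma~\ref{iso} commutes with $G$, so it restricts to an isomorphism $\mathcal X^G\to\mathcal Y^G$. By \eqref{close} and Lemmas~\ref{small} and~\ref{zero}, for small $\ve$ the map $\Phi_S$ has a zero of norm $O(\ve^{N/2})$ in $\mathcal X^G$. Lemma~\ref{sufficient} turns this zero into a neutral coating of the shrunken inclusion, and a dilation by $1/\ve$ gives one of $(D,\gamma)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Allaire} G.~Allaire, \emph{Shape Optimization by the Homogenization Method}, Springer (2002).

\bibitem{AKLL} H.~Ammari, H.~Kang, H.~Lee, M.~Lim, \emph{Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: The conductivity problem}, Comm. Math. Phys. 317 (2013), 253--266.

\bibitem{AP} K.~Astala, L.~P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity problem in the plane}, Ann. of Math. 163 (2006), 265--299.

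\bibitem{CP} L.~Cavallina, G.~Poggesi, \emph{Face 2-phase: how much overdetermination is enough to get symmetry in two-phase problems}, arXiv:2312.11088.

\bibitem{Davis} P.J.~Davis, \emph{The Schwarz Function and its Applications}, Mathematical Association of America (1974).

\bibitem{Eom} J.~Eom, S.~Fukushima, Y.-G.~Ji, H.~Kang, X.~Li, S.~Sakaguchi, \emph{Ellipsoidal characterization of neutral inclusions for imperfect bonding of high-conductivity type}, arXiv:2607.19791.

\bibitem{FKL} T.~Feng, H.~Kang, H.~Lee, \emph{Construction of GPT-vanishing structures using shape derivative}, J. Comput. Math. 35 (2017).

\bibitem{GKLU} A.~Greenleaf, Y.~Kurylev, M.~Lassas, G.~Uhlmann, \emph{Isotropic transformation optics: approximate acoustic and quantum cloaking}, New J. Phys. 10 (2008), 115024.

\bibitem{HS} Z.~Hashin, S.~Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. 33 (1962), 3125--3131.

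\bibitem{HP} A.~Henrot, M.~Pierre, \emph{Shape Variation and Optimization}, European Mathematical Society (2018).

\bibitem{JM} P.~Jarczyk, V.~Mityushev, \emph{Neutral coated inclusions of finite conductivity}, Proc. R. Soc. A 468 (2012), 954--970.

\bibitem{JKLS} Y.-G.~Ji, H.~Kang, X.~Li, S.~Sakaguchi, \emph{Neutral inclusions, weakly neutral inclusions, and an over-determined problem for confocal ellipsoids}, arXiv:2001.04610.

\bibitem{KL} H.~Kang, H.~Lee, \emph{Coated inclusions of finite conductivity neutral to multiple fields in two dimensional conductivity or anti-plane elasticity}, European J. Appl. Math. 25 (2014), 329--338.

\bibitem{KLS} H.~Kang, H.~Lee, S.~Sakaguchi, \emph{An over-determined boundary value problem arising from neutrally coated inclusions in three dimensions}, arXiv:1501.07465.

\bibitem{KLiS2} H.~Kang, X.~Li, S.~Sakaguchi, \emph{Existence of coated inclusions of general shape weakly neutral to multiple fields in two dimensions}, arXiv:1808.01096.

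\bibitem{KLiS3} H.~Kang, X.~Li, S.~Sakaguchi, \emph{Polarization tensor vanishing structure of general shape: existence for small perturbations of balls}, Asymptot. Anal. 125 (2021).

\bibitem{KSVW} R.V.~Kohn, H.~Shen, M.S.~Vogelius, M.I.~Weinstein, \emph{Cloaking via change of variables in electric impedance tomography}, Inverse Problems 24 (2008), 015016.

\bibitem{LM} M.~Lim, G.W.~Milton, \emph{Inclusions of general shapes having constant field inside the core and non-elliptical neutral coated inclusions with anisotropic conductivity}, arXiv:1809.10373.

\bibitem{MS} G.W.~Milton, S.K.~Serkov, \emph{Neutral coated inclusions in conductivity and anti-plane elasticity}, Proc. R. Soc. Lond. A 457 (2001), 1973--1997.

\bibitem{Taylor} M.E.~Taylor, \emph{Partial Differential Equations II, III}, second edition, Springer (2011).

\end{thebibliography}
\end{document}
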